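\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Fano hypersurfaces and the K\"ahler curvature operator]
{Fano hypersurfaces and partial positivity\\ of the K\"ahler curvature operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
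\keywords{K\"ahler manifolds, curvature operators, Hodge numbers, random hypersurfaces}
\subjclass[2020]{32Q10, 32Q15, 53C21, 53C55, 14J70}

\begin{document}

\begin{abstract}
In every sufficiently large dimension $n$ we construct a Fano manifold with
$h^{n-1,1}>n^2$ and a K\"ahler metric whose K\"ahler curvature operator is
$(n^2-cn/\sqrt{\log n})$-positive. Therefore $n^2-4$, the value suggested by
Li--Ricci--Wink, is not the optimal threshold for harmonic $(n-1,1)$-forms to be
parallel. Together with their rigidity theorem, this determines the distance of
the optimal threshold from $n^2$ up to a factor of order $\sqrt{\log n}$.

The same metrics show that the corresponding threshold for the Calabi curvature
operator is at most a fixed proper fraction of the number of its eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Positive curvature forces cohomology to vanish, and for each Hodge
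number of a compact K\"ahler manifold one may ask how much positivity is needed.
The first answers concern holomorphic forms and are due to Bochner
\cite{Bochner}. For forms of mixed type it is natural to measure positivity by
partial sums of eigenvalues of a curvature operator, as in
\cite{BNPSW,LRW,PW,WY,Wink}.

A self-adjoint operator with eigenvalues $\mu_1\leq\mu_2\leq\ldots$ is called
\emph{$k$-positive} if
\[
\mu_1+\ldots+\mu_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\,\mu_{\lfloor k\rfloor+1}>0,
\]
and \emph{$k$-nonnegative} if the weak inequality holds. Both conditions become
weaker as $k$ increases. In complex dimension $n$ the K\"ahler curvature
operator, which acts on real $(1,1)$-forms, has $n^2$ eigenvalues, and
$n^2$-positivity means positive scalar curvature.

Petersen--Wink \cite{PW} proved for $n\geq3$ that $h^{n-1,1}=0$ if the K\"ahler
curvature operator is $(3-\frac2n)$-positive, and Wink \cite{Wink} improved the
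constant to $\frac12(n^2-n+2)$ for $n\geq4$. The best result to date is due to
Li--Ricci--Wink \cite[Theorem A]{LRW}: if $n\geq3$ and the K\"ahler curvature
operator of a closed connected K\"ahler manifold is $k$-nonnegative for
\begin{equation}\label{eq:LRW}
k=(n-1)^2+\frac1{(n-1)^2},
\end{equation}
then every harmonic $(n-1,1)$-form is parallel. They ask for the optimal $k$ in
this statement and suggest $k=n^2-4$. This value comes from the product
$\mathbf{T}^{n-2}\times\PP^2$, which has $h^{n-1,1}=1$ and a nonnegative
curvature operator of rank four. It is the correct value for the non-primitive
part of $H^{n-1,1}$, since holomorphic $(n-2)$-forms are parallel under
$(n^2-4)$-nonnegativity \cite[Theorem B]{LRW}. For primitive forms,
\cite[Example 7.6]{LRW} is an algebraic curvature tensor showing that their
method cannot reach $n^2-4$, which leaves the geometric question open.

Our first main result shows that the suggested value is wrong in all large
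dimensions, by an amount that is almost linear in $n$.

\begin{maintheorem}\label{thm:A}
There is a constant $c>0$ such that the following holds for all sufficiently
large $n$. There is a smooth hypersurface $X\subset\PP^{n+1}$ of degree
$\lceil\frac{n+5}2\rceil$ with a K\"ahler metric whose K\"ahler curvature
operator is
\[
\Big(n^2-\frac{cn}{\sqrt{\log n}}\Big)\text{-positive}.
\]
Moreover, $h^{n-1,1}(X)>n^2$, and $X$ carries primitive harmonic
$(n-1,1)$-forms that are not parallel.
\end{maintheorem}

Let $k_n$ be the supremum of all $k$ such that harmonic $(n-1,1)$-forms are
parallel on every closed $n$-dimensional K\"ahler manifold with $k$-nonnegative
K\"ahler curvature operator. Theorem~\ref{thm:A} and \eqref{eq:LRW} bound $k_n$
from the two sides.

\begin{maintheorem}\label{thm:B}
For all sufficiently large $n$,
\[
\frac{cn}{\sqrt{\log n}}\ \leq\ n^2-k_n\ <\ 2n-1 .
\]
In particular, $k_n<n^2-4$ and $n^2-k_n=n^{1+o(1)}$.
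\end{maintheorem}

Our metrics also give information about the Calabi curvature operator
\cite{CV}, which acts on the $\binom{n+1}2$-dimensional space of symmetric
$(2,0)$-tensors. Let $k_n'$ be the supremum of all $k$ such that $k$-positivity
of this operator forces primitive harmonic $(n-1,1)$-forms to vanish. By
Broder--Nienhaus--Petersen--Stanfield--Wink \cite[Theorem C]{BNPSW},
$k_n'\geq\frac16(n^2-n+2)$ for $n\geq5$; see also \cite{WY}. While $k_n/n^2$
tends to $1$, the corresponding ratio for $k_n'$ stays away from $1$.

\begin{maintheorem}\label{thm:C}
The metric in Theorem~\ref{thm:A} may be chosen so that its Calabi curvature
operator is $(1-c)\binom{n+1}2$-positive. Consequently, for all sufficiently
large $n$,
\[
\frac{n^2-n+2}6\ \leq\ k_n'\ \leq\ (1-c)\binom{n+1}2 .
\]
\end{maintheorem}

\begin{remark*}
We do not determine the exact value of $k_n$. The factor $\sqrt{\log n}$ may be
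an artifact of the construction, see Remark~\ref{rmk:log}, and our argument
does not decide whether $k_n=n^2-4$ in small dimensions.
\end{remark*}

The hypersurface $X$ is chosen at random. Its second fundamental form is then
spread over many directions at every point, so that the top eigenvalues of the
curvature operator are much smaller than the typical scalar curvature. The
induced metric does not suffice, however. We have no useful lower bound for the
gradient of the defining polynomial, and the scalar curvature is very negative
where this gradient is small. We correct this with an explicit K\"ahler
potential. In high dimensions, a small concave function of the squared gradient
already creates a large amount of scalar curvature.

The curvature of induced metrics on complete intersections was studied by
Mohsen \cite{Mohsen} and, for random ones, by Ancona--Gayet \cite{AG}. In those
works the dimension is fixed and the degree tends to infinity, whereas here $X$
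is Fano and both grow together. Creating positive curvature by bending a metric
around a set of high codimension is the idea behind the surgery theorems of
Gromov--Lawson \cite{GL} and Hoelzel \cite{Hoelzel}, although we do not use
their constructions. Section~\ref{sec:main} begins with an outline of the
estimates.

\section{Preliminaries and conventions}

\subsection{Tensors, norms and constants}
For a tensor on a Hermitian vector space, $|\cdot|$ is the Euclidean norm of its
components in a unitary basis. For a $2$-tensor, $\|\cdot\|$ is the operator
norm, and for a $3$-tensor $Q$ we set
\[
\|Q\|=\max_{|v|=1}|Q(\cdot,\cdot,v)| .
\]
On an $m$-dimensional space, $\|\cdot\|\leq|\cdot|\leq\sqrt m\,\|\cdot\|$ in
both cases. Tensors on $\C^m$ are measured with the standard Hermitian form $I$,
unless another form $g$ appears as a subscript. If $g\geq\frac12I$, the $g$-norm
of a covariant tensor with at most four indices is at most four times its
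standard norm.

For a function $v$ defined near $0\in\C^m$, we write $\partial^{a,b}v$ for the
tensor of its derivatives at $0$ with $a$ holomorphic and $b$ antiholomorphic
indices, and $D^lv$ for the tensor of all derivatives of order $l$ at $0$.

Throughout, $n$ is large and $L=\log n$. The letter $C$ denotes absolute
constants. We write $a\lesssim b$ if $a\leq C'L^{C'}b$, where $C'$ may depend on
the fixed parameters of the construction, but not on $n$, the hypersurface or
the point. A quantity whose modulus is $\lesssim b$ is denoted by $\tO(b)$. All
$o(1)$ terms are uniform in the same sense.

\subsection{Curvature operators}
Let $T$ be a Hermitian vector space of dimension $n$. A \emph{K\"ahler
curvature tensor} on $T$ is a tensor $E_{i\bar jk\bar l}$ that is symmetric in
$i,k$ and in $j,l$ and satisfies
$\overline{E_{i\bar jk\bar l}}=E_{j\bar il\bar k}$. Up to positive
normalizations, its \emph{K\"ahler} and \emph{Calabi curvature operators} are
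given in a unitary basis by the forms
\[
h\mapsto\sum E_{i\bar jk\bar l}\,h_{ij}h_{kl},\qquad
S\mapsto\sum E_{i\bar jk\bar l}\,S_{ik}\overline{S_{jl}}
\]
on Hermitian matrices $h$ and on complex symmetric matrices $S$, respectively.
Both operators have trace $\tr E=\sum E_{i\bar jj\bar i}$ and Hilbert--Schmidt
norm $|E|$.

We treat the two operators at once. Fix a small constant $c_0>0$ and let
$\sigma(E)$ denote either
\begin{itemize}
\item the sum of all but the largest $\lfloor c_0n/\sqrt L\rfloor$ eigenvalues
of the K\"ahler curvature operator, or
\item the sum of all but the largest $\lfloor c_0n^2\rfloor$ eigenvalues of the
Calabi curvature operator.
\end{itemize}
For a Hermitian form $U$ and symmetric forms $S,S'$ put
\[
(U\circledast U)_{i\bar jk\bar l}=U_{i\bar j}U_{k\bar l}+U_{i\bar l}U_{k\bar j},
\qquad
(S\otimes\overline{S'})_{i\bar jk\bar l}=S_{ik}\overline{S'_{jl}} .
\]
A tensor of type $(2,2)$, not necessarily with any symmetries, is called
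\emph{thin} if it has the form $S\otimes\overline{S'}$, or if it is the product
of a covector, placed in any of the four slots, and a $3$-tensor.

\begin{lemma}\label{lem:sigma}
For both choices of $\sigma$ the following hold.
\begin{enumerate}
\item $\sigma$ is superadditive and positively homogeneous, and
$\sigma(E)\geq-n|E|$.
\item If a K\"ahler curvature tensor $E$ is a sum of thin tensors $E_a$, then
$\sigma(E)\geq-2\sqrt n\sum_a|E_a|$.
\item $\sigma(U\circledast U)\geq(\tr U)^2-2\sqrt{c_0}\,n|U|^2$. If $U\geq0$,
then $\sigma(U\circledast U)\geq0$. If in addition $U$ has at least $\kappa n$
eigenvalues that are at least $\mu\geq0$, and $c_0\leq\kappa^2/4$, then
$\sigma(U\circledast U)\geq\frac14\kappa^2n^2\mu^2$.
\item If at most $n+2$ symmetric forms $S_a$ satisfy
$|\sum z_aS_a|\leq\gamma|z|$ for all $z$, then
\[
\sigma\Big(\pm\sum S_a\otimes\overline{S_a}\Big)\geq-3n\gamma^2 .
\]
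\item If $S=S'+S''$ with symmetric $S',S''$ such that $\|S'\|\leq a$ and
$|S''|\leq b$, then
\[
\sigma(-S\otimes\overline S)\geq-|S|^2-\frac{c_0n}{\sqrt L}\,(a^2+2ab)-\sqrt n\,b^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of a fixed number of lowest eigenvalues is a minimum of linear
functions, and any sum of at most $n^2$ eigenvalues has modulus at most $n|E|$.
This gives (a). If $\ell$ eigenvalues are omitted, then
\begin{equation}\label{eq:trace}
\sigma(E)\geq\tr E-\sqrt\ell\,|E| .
\end{equation}
Here $\ell\leq c_0n^2$ in both cases and $\ell\leq n$ in the K\"ahler case. In
the Calabi case we also use that $\sigma$ is at least minus the trace norm.

(b) A thin tensor satisfies $|\tr E_a|\leq\sqrt n|E_a|$, so \eqref{eq:trace}
applies in the K\"ahler case. As a matrix with rows $(i,k)$ and columns $(j,l)$,
$E_a$ has rank at most $n$ and hence trace norm at most $\sqrt n|E_a|$. This
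settles the Calabi case.

(c) The first claim follows from \eqref{eq:trace}, since
$\tr(U\circledast U)=(\tr U)^2+|U|^2$ and $|U\circledast U|\leq2|U|^2$. If
$U=\diag(w_i)\geq0$, the two forms are $(\tr Uh)^2+\sum w_iw_j|h_{ij}|^2$ and
$2\sum w_iw_j|S_{ij}|^2$. Both are nonnegative. Under the last hypothesis, both
have at least $\kappa^2n^2/2$ eigenvalues that are at least $\mu^2$.

(d) The Calabi operator of $\sum S_a\otimes\overline{S_a}$ is nonnegative, with
rank at most $n+2$ and operator norm at most $\gamma^2$. Its trace is therefore
at most $(n+2)\gamma^2$ and its Hilbert--Schmidt norm at most
$\sqrt{n+2}\,\gamma^2$. In the K\"ahler case, now use \eqref{eq:trace}.

(e) In the Calabi case the trace norm is $|S|^2$. In the K\"ahler case the trace
is $-|S|^2$, and we expand $S\otimes\overline S$. The three terms containing
$S'$ give an operator of norm at most $a^2+2ab$, and
$|S''\otimes\overline{S''}|\leq b^2$. Thus the $\ell$ omitted eigenvalues sum to
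at most $\ell(a^2+2ab)+\sqrt\ell\,b^2$.
\end{proof}

\subsection{Hypersurfaces and potentials}
Let $m=n+1$. Suppose $\Phi$ is a real function near $0\in\C^m$ with
$g=\partial^{1,1}\Phi>0$, and $F$ is holomorphic with $F(0)=0$ and
$\xi=\partial^{1,0}F\neq0$. Set $H=\partial^{2,0}F$ and $T=\ker\xi$. Whenever
$\sigma$ or $\tr_T$ is applied to a tensor on $\C^m$, the tensor is first
restricted to the Hermitian space $(T,g)$.

\begin{lemma}\label{lem:gauss}
Let $R$ be the curvature tensor at $0$ of the metric induced by
$\sqrt{-1}\partial\bar\partial\Phi$ on $\{F=0\}$, and let
$\gamma=\|\partial^{2,1}\Phi\|_g$. There is a symmetric form $S$ with
$\big|S-H/|\xi|_g\big|_g\leq\gamma$ such that
\[
\sigma(R)\geq\sigma(-\partial^{2,2}\Phi)-3n\gamma^2+\sigma(-S\otimes\overline S).
\]
\end{lemma}

\begin{proof}
Let $e_a$ be a $g$-unitary basis of $\C^m$ and put
$\Gamma_a=\partial^{2,1}\Phi(\cdot,\cdot,\bar e_a)$. The ambient curvature
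tensor is $-\partial^{2,2}\Phi+\sum\Gamma_a\otimes\overline{\Gamma_a}$. By the
Gauss equation, $R$ is obtained by subtracting $S\otimes\overline S$ and
restricting to $T$, where
\[
S_{ik}=|\xi|_g^{-1}\big(H_{ik}-\Phi_{ik\bar q}\,g^{p\bar q}\xi_p\big).
\]
The vector $g^{p\bar q}\xi_p/|\xi|_g$ has length one. Now apply
Lemma~\ref{lem:sigma}(a) and (d).
\end{proof}

For a real function $v$ and a function $h$ of one variable, the chain rule reads
\begin{equation}\label{eq:chain}
\partial_{\beta_1}\cdots\partial_{\beta_l}h(v)
=\sum_\pi h^{(|\pi|)}(v)\prod_{B\in\pi}\partial_Bv,
\end{equation}
where $\pi$ runs over the partitions of the indices and $|\pi|$ is the number of
blocks. In particular,
\begin{equation}\label{eq:chain4}
-\partial^{2,2}h(v)=-h'\,\partial^{2,2}v
-h''\,\partial^{1,1}v\circledast\partial^{1,1}v+\text{thin terms}.
\end{equation}
Indeed, each remaining partition either contains a singleton or produces
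$\partial^{2,0}v\otimes\overline{\partial^{2,0}v}$.

\section{Random hypersurfaces and the choice of metric}

From now on $d=\lceil\frac{n+5}2\rceil$ and $m=n+1$.

\subsection{The polynomial}
Let $P$ be a homogeneous polynomial of degree $d$ on $\C^{m+1}$. Every unitary
matrix $\Theta$ defines a \emph{chart} $x\mapsto[\Theta(1,x/\sqrt d)]$ of
$\PP^m$, with $x\in\C^m$. In this chart we set
\[
F(x)=n^{-1/2}P\big(\Theta(1,x/\sqrt d)\big),\qquad
\xi=\partial^{1,0}F,\quad H=\partial^{2,0}F,\quad Q=\partial^{3,0}F .
\]

\begin{proposition}\label{prop:random}
For large $n$ there is a polynomial $P$ such that $X=\{P=0\}$ is smooth and the
following hold in every chart.
\begin{enumerate}
\item $|F(x)|\leq C\sqrt L$ for $|x|\leq1$.
\item $|H|^2=n+O(\sqrt{nL})$.
\item $H=H'+H''$ with symmetric $H',H''$ such that $\|H'\|\leq C$ and
$|H''|\leq C\sqrt L$.
\item $\|Q\|\leq C\sqrt n$.
\end{enumerate}
\end{proposition}

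\begin{proof}
Choose $P$ from the complex Kostlan ensemble \cite{Kostlan}. Thus $P$ is a
centered complex Gaussian polynomial with
$\mathbf{E}\,P(z)\overline{P(w)}=\langle z,w\rangle^d$. Almost surely $X$ is
smooth. We use two standard facts \cite{Ledoux,Vershynin}. A $1$-Lipschitz
function of a standard Gaussian vector deviates from its median by more than $t$
with probability at most $2e^{-t^2/2}$. A standard Gaussian $a\times b$ matrix
has expected operator norm at most $C(\sqrt a+\sqrt b)$.

Let $Z$ be an $n^{-10}$-net in the unit sphere of $\C^{m+1}$ with at most
$e^{CnL}$ points, and let $\mathcal M=\max_{|z|=1}|P(z)|$. We have
$|P|\leq e^2\mathcal M$ on the ball of radius $1+2/d$. By Cauchy's estimate, $P$
is $Cd\mathcal M$-Lipschitz on the ball of radius $1+1/d$. Hence
$\mathcal M\leq2\max_Z|P|$, and a union bound gives $\mathcal M\leq C\sqrt{nL}$
with probability tending to one. This implies (a), because
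$|F(x)|\leq n^{-1/2}\mathcal M(1+|x|^2/d)^{d/2}$.

In a fixed chart, $\sqrt nF$ has covariance $(1+\langle x,y\rangle/d)^d$.
Therefore
\[
\sqrt n\,H=\sqrt{2(1-\tfrac1d)}\;G_2,\qquad
\sqrt n\,Q=\sqrt{6(1-\tfrac1d)(1-\tfrac2d)}\;G_3,
\]
where $G_j$ is a standard complex Gaussian in the space of symmetric
$j$-tensors. Note that $G_j$ is the symmetrization of a tensor with independent
entries, so $\mathbf E\|G_2\|\leq C\sqrt n$ and $\mathbf E\|G_3\|\leq Cn$.
Consider the three $1$-Lipschitz functions
\[
|G_2|,\qquad
\operatorname{dist}\big(G_2,\{G\text{ symmetric}:\|G\|\leq C\sqrt n\}\big),\qquad
\|G_3\| .
\]
For a suitable $C$ their medians are $n/\sqrt2+O(1)$, $0$ and $O(n)$. By
concentration and a union bound, with probability tending to one they deviate
from their medians by $O(\sqrt{nL})$ at every point of $Z$. This proves (b)--(d)
in all charts with $\Theta e_0\in Z$, as these properties depend only on
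$\Theta e_0$.

Finally, every $\Theta$ is within operator distance $Cn^{-10}$ of a unitary
matrix $\Theta'$ with $\Theta'e_0\in Z$. The two functions $F$ then differ by at
most $n^{-8}$ on $|x|\leq1$. By Cauchy's estimate the corresponding tensors $H$
and $Q$ differ by $O(n^{-6})$ in norm, so (b)--(d) hold in every chart.
\end{proof}

We fix such a polynomial. By (a) and Cauchy's estimate, $|\xi|\leq C\sqrt L$ and
all partial derivatives of $F$ at $0$ of order at most six are $O(\sqrt L)$. By
(c),
\begin{equation}\label{eq:Hbounds}
\|H\|\leq C\sqrt L,\qquad |H^*H|\leq C\sqrt n .
\end{equation}
Moreover, there is an absolute constant $\kappa>0$ such that
\begin{equation}\label{eq:spread}H\text{ has at least }\kappa n+1\text{ singular values that are at least }\tfrac12 .
\end{equation}
Indeed, if $N$ is their number, then (c) and Weyl's inequality give
$|H|^2\leq m/4+2C^2N+2|H''|^2$, and we compare with (b).

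\subsection{Norms of the gradient}
Give $\PP^m$ the Fubini--Study form $\omega_0$ with potential
$\Phi_0=d\log(1+|x|^2/d)$ in each chart. Then
\begin{equation}\label{eq:FS}
\partial^{1,1}\Phi_0=I,\qquad\partial^{2,1}\Phi_0=0,\qquad
-\partial^{2,2}\Phi_0=\tfrac1d\,I\circledast I .
\end{equation}
View $\mathsf s=n^{-1/2}P$ as a section of $\mathcal O(d)$ with its standard
metric. At the center of a chart, the covariant derivatives of $\mathsf s$ of
types $(1,0)$ and $(2,0)$ are $\xi$ and $H$. Thus $HH^*$ defines a smooth
nonnegative endomorphism of $T^*\PP^m\otimes\mathcal O(d)$, and
\[
u=|\nabla\mathsf s|^2,\qquad
u_j=4^j\big\langle(1+4^jHH^*)^{-1/2}\nabla\mathsf s,\nabla\mathsf s\big\rangle,
\quad j\geq0,
\]
are smooth positive functions on $X$.

Now fix a point of $X$ and a chart centered at it. By the Takagi factorization
we may assume that $H=\diag(s_1,\ldots,s_m)$ with $s_a\geq0$. Along $X$ we have
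$\nabla\mathsf s=\partial F$. Writing $F_a=\partial F/\partial x_a$, we obtain
\begin{align}
u&=\Big(1+\frac{|x|^2}d\Big)^{1-d}
\Big(\sum_a|F_a|^2+\frac1d\Big|\sum_ax_aF_a\Big|^2\Big),\label{eq:u}\\
u_j&=\sum_{a,b}\beta_j^{ab}(x)\,F_a\overline{F_b},\label{eq:uj}
\end{align}
where $\beta_j(x)$ is the matrix of the Hermitian form that defines $u_j$. We use
these formulae to extend $u$ and $u_j$ to a neighborhood of $0$ in $\C^m$. The
extensions depend on the chart, but they only serve to compute the induced
metric on $X$.

At the origin,
\[
\beta_j(0)=\diag\big(b_j(s_a)\big),\qquad b_j(s)=\frac{4^j}{\sqrt{1+4^js^2}} .
\]
We will compare $u_j$ with the quadratic function
\[
u_j^0(x)=\sum_ab_j(s_a)\,|\xi_a+s_ax_a|^2,\qquad
A_j:=\partial^{1,1}u_j^0=\diag\big(s_a^2\,b_j(s_a)\big).
\]
In estimates, $u$ and $u_j$ also denote the values at the origin. Since
$2b_j\leq b_{j+1}\leq4b_j$, we have
\begin{equation}\label{eq:dyadic}
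2u_j\leq u_{j+1}\leq4u_j,\qquad 2A_j\leq A_{j+1}\leq4A_j,\qquad
u\lesssim u_0\leq u\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:freeze}
There is an absolute constant $C_0\geq1$ such that, with $N_j=(2^jn)^{C_0}$ and
$\rho=|\xi|=\sqrt u$, we have $u_j(0)=u_j^0(0)\geq\rho^2/N_j$ and
\[
|D^lu_j|+|D^lu_j^0|\leq N_j\rho^{2-l},\qquad
|D^l(u_j-u_j^0)|\leq N_j\rho^{3-l}\qquad(1\leq l\leq4).
\]
\end{lemma}

\begin{proof}
The formula $(1+Y)^{-1/2}=\frac2\pi\int_0^\infty(1+t^2+Y)^{-1}dt$ shows that on
nonnegative Hermitian matrices the first four derivatives of
$Y\mapsto(1+Y)^{-1/2}$ are bounded in operator norm by an absolute constant.
Trivialize $T^*\PP^m\otimes\mathcal O(d)$ unitarily by the square root of its
metric. In this frame the derivatives of $HH^*$ at $0$ of order at most four are
bounded by a fixed power of $n$, since they involve only the $6$-jets of $F$ and
of the background metrics. Hence the derivatives of $\beta_j$ at $0$ of order at
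most four are bounded by a fixed power of $2^jn$.

Insert $\partial F=\xi+Hx+O(|x|^2)$ and $\beta_j(x)=\beta_j(0)+O(|x|)$ into
\eqref{eq:uj}, and give both $\xi$ and $x$ weight one. Every term of the Taylor
expansion of $u_j$ has weight at least two, and the terms of weight two make up
$u_j^0$. As $\rho\lesssim1$, the bounds on the derivatives follow. The lower
bound for $u_j$ follows from \eqref{eq:dyadic}.
\end{proof}

\subsection{The metric}
Set
\[
K=2^{32C_0+4},\qquad b=32C_0+44,\qquad\eps=n^{-b},\qquad
\alpha=\frac2{5b},\qquad v_j=\eps K^{-j}.
\]
Let $M$ be a large constant, chosen below independently of $n$. Define
\[
\lambda(t)=\frac1n\,(t+\eps)^{-\alpha}e^{M(\frac34-t)},\qquad
f(t)=\int_0^t\lambda,\qquad
h_j(t)=v_j\log\Big(1+\frac t{v_j}\Big).
\]
Pick an integer $J_*$ with $v_{J_*}\leq\min_Xu_0$. No estimate below depends on
$J_*$. Our metric is
\begin{equation}\label{eq:metric}
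\omega=\omega_0|_X+\sqrt{-1}\,\partial\bar\partial\big(f(u)+\chi\big),\qquad
\chi=\sum_{j=0}^{J_*}h_j(u_j).
\end{equation}
In a chart centered on $X$ it is induced by the ambient potential
$\Phi=\Phi_0+f(u)+\chi$, and we write $g=\partial^{1,1}\Phi$. Positivity of $g$
is proved in Proposition~\ref{prop:second}.

\section{Main estimates and proofs of Theorems~\ref{thm:A}--\ref{thm:C}}
\label{sec:main}

The goal is to show that $\sigma(R)>0$ at every point of $X$. In
Lemma~\ref{lem:gauss}, the Fubini--Study metric contributes about
$n^2/d\approx2n$, while the second fundamental form costs about
$|H|^2/|\xi|^2\approx n/u$. The induced metric is therefore good enough for
$u\geq\frac35$, which includes the typical value $u\approx1$.

By \eqref{eq:chain4}, the potential $f(u)$ adds a term of size
$|\lambda'|\,n^2(1-u)^2$. This compensates for the loss down to $u\approx\eps$,
although $f(u)$ changes the metric only by $o(1)$; see
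Proposition~\ref{prop:first}. For smaller $u$, the functions $h_j(u_j)$ take
over one after the other. They stretch the metric to size $(1+4^JH^*H)^{1/2}$
for a suitable $J$. This is adapted to small singular values of $H$, so that no
lower bound on them or on $u$ is needed; see Proposition~\ref{prop:second}.

We keep the point and the chart fixed, and abbreviate
\[
\hat u=u+\eps,\qquad\lambda=\lambda(u),\qquad U=\partial^{1,1}u .
\]

\begin{proposition}\label{prop:first}
We have $\lambda\lesssim n^{-3/5}$,
\[
\|\partial^{1,1}f(u)\|\lesssim n^{-3/5}\qquad\text{and}\qquad
\|\partial^{2,1}f(u)\|\lesssim n^{-1/10}\,\hat u^{-1/2}.
\]
If $g\geq\frac12I$ and $c_0$ is below an absolute constant, then
\begin{equation}\label{eq:first}
\sigma\big(-\partial^{2,2}f(u)\big)\geq n^2\lambda
\bigg[\Big(M+\frac\alpha{\hat u}\Big)
\Big(\frac{(\tr_TU)^2}{n^2}-\frac{(1+u)^2}{250}\Big)-C_1(1+u)\bigg]
\end{equation}
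with an absolute constant $C_1$. In particular,
$\sigma(-\partial^{2,2}f(u))\geq-\tO(n^{7/5}/\hat u)$. If moreover
$\|g-I\|\lesssim n^{-1/10}$, then $\tr_TU=n(1-u)+\tO(n^{9/10})$.
\end{proposition}

\begin{proof}
Let $G=(F_1,\ldots,F_m,d^{-1/2}\sum x_aF_a)$ and $\theta=1-1/d$. Then
\eqref{eq:u} reads
\[
u=\big(1-\theta|x|^2+\tfrac\theta2|x|^4+\ldots\big)\,|G|^2 .
\]
At the origin, $G=(\xi,0)$, $\partial^{1,0}G=(H,\xi/\sqrt d)$ and
$\partial^{2,0}G=(Q,2H/\sqrt d)$. Let subscripts denote derivatives, and put
$V_{i\bar j}=\langle G_i,G_j\rangle$. Then
\begin{gather*}
\partial_iu=\langle G_i,G\rangle,\qquad
\partial_i\partial_ku=\langle G_{ik},G\rangle,\qquad
U=V-\theta uI,\\
\partial_i\partial_k\partial_{\bar j}u=\langle G_{ik},G_j\rangle
-\theta(\delta_{kj}\partial_iu+\delta_{ij}\partial_ku),\\
\partial_i\partial_k\partial_{\bar j}\partial_{\bar l}u
=\langle G_{ik},G_{jl}\rangle
-\theta(V_{i\bar j}\delta_{kl}+V_{i\bar l}\delta_{kj}
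+V_{k\bar j}\delta_{il}+V_{k\bar l}\delta_{ij})
+\theta u\,(I\circledast I)_{i\bar jk\bar l}.
\end{gather*}
By Proposition~\ref{prop:random} and \eqref{eq:Hbounds},
\[
V\geq0,\qquad\|V\|\lesssim1,\qquad|V|\leq C\sqrt n,\qquad\tr V=n+\tO(\sqrt n),
\]
and the $n+2$ components of $\partial^{2,0}G$ satisfy the hypothesis of
Lemma~\ref{lem:sigma}(d) with $\gamma=C\sqrt n$. Since $\hat u\lesssim1$, it
follows that
\[
|\partial^{1,0}u|\lesssim\hat u^{1/2},\quad\|U\|\lesssim1,\quad
|U|\leq C\sqrt n\,(1+u),\quad|\partial^{2,0}u|\lesssim\sqrt n,\quad
\|\partial^{2,1}u\|\lesssim\sqrt{n/\hat u}.
\]
Lemma~\ref{lem:sigma}(d), applied to the first term of $\partial^{2,2}u$, and
Lemma~\ref{lem:sigma}(a), applied to the rest, give
\begin{equation}\label{eq:u22}
\sigma(-\partial^{2,2}u)\geq-C_1n^2(1+u).
\end{equation}

Next, $\lambda\leq e^Mn^{-1}\eps^{-\alpha}=e^Mn^{-3/5}$, and
\[
-\lambda'=\lambda\Big(M+\frac\alpha{\hat u}\Big),\qquad
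|\lambda^{(i)}|\lesssim\lambda\,\hat u^{-i}\quad(i\leq3).
\]
The chain rule \eqref{eq:chain} now yields
$\|\partial^{1,1}f(u)\|\lesssim\lambda$ and
$\|\partial^{2,1}f(u)\|\lesssim\lambda\sqrt{n/\hat u}$. It also shows that each
thin term in \eqref{eq:chain4} has norm $\lesssim\lambda n/\hat u$. By
Lemma~\ref{lem:sigma}(b), (c) and \eqref{eq:u22},
\[
\sigma\big(-\partial^{2,2}f(u)\big)\geq
|\lambda'|\Big((\tr_TU)^2-C\sqrt{c_0}\,n^2(1+u)^2\Big)
-C_1\lambda n^2(1+u)-\tO(\lambda n^{3/2}/\hat u).
\]
The last term is $o(n^2|\lambda'|)$, which proves \eqref{eq:first}. The final
claim follows from $U=V-\theta uI$ and the bounds on $V$, since restricting to a
hyperplane changes a trace by at most the operator norm.
\end{proof}

We turn to $\chi$. Let $J\leq J_*$ be the smallest index with $u_J\geq v_J$ at
our point, and put
\[
r=u_J,\qquad\tau=\frac{v_J}{u_J}\leq1,\qquad
\Lambda=\diag\Big(\sqrt{1+4^Js_a^2}\Big).
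\]
If $J\geq1$, then $r\leq4u_{J-1}<4v_{J-1}$ by \eqref{eq:dyadic}. Therefore
\begin{equation}\label{eq:tau}
\tau\geq\frac1{4K}\ \text{ if }J\geq1,\qquad\text{and}\qquad
r\leq4\hat u\ \text{ in all cases}.
\end{equation}
Set $\tau_j=v_j/(v_j+u_j)$. The derivatives of $h_j$ at $u_j$ satisfy
\begin{equation}\label{eq:hj}
h_j'=\tau_j,\qquad h_j''=-\frac{\tau_j}{v_j+u_j},\qquad
|h_j^{(i)}|\leq6\,\tau_j\,(v_j+u_j)^{1-i}\quad(1\leq i\leq4).
\end{equation}
The next lemma allows us to replace $u_j$ by $u_j^0$.

\begin{lemma}\label{lem:psi}
The function $\psi=\chi-\sum_{j=0}^{J_*}h_j(u_j^0)$ satisfies
$|D^l\psi|\lesssim n^{-10}\,r^{1-l/2}$ for $l=2,3,4$.
\end{lemma}

\begin{proof}
The functions $u_j$ and $u_j^0$ agree at the origin. By \eqref{eq:chain},
\eqref{eq:hj} and Lemma~\ref{lem:freeze}, a partition with $i\leq4$ blocks
contributes at most
\[
C\,\tau_j\,(N_j/\rho^2)^{i-1}\cdot N_j^i\,\rho^{2i-l+1}
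\leq C\,\tau_jN_j^7\rho^{3-l}
\]
to $|D^l(h_j(u_j)-h_j(u_j^0))|$. Furthermore,
$\tau_j\leq(v_j/u_j)^{1/4}\leq v_j^{1/4}N_j\rho^{-1/2}$, and
$N_j^8v_j^{1/4}=2^{-j}n^{-11}$ by the choice of $K$ and $b$. Summing over $j$
gives
\[
|D^l\psi|\leq n^{-10}\rho^{5/2-l}.
\]
As $\rho\lesssim1$, it remains to show that $r\lesssim\rho^{3/2}$. If $J=0$,
then $r\leq\rho^2$. If $J\geq1$, then $u\lesssim u_{J-1}<K^{1-J}$. Since
$K\geq4^4$, this implies $4^J\lesssim u^{-1/4}$, and so
$r\leq4^Ju\lesssim u^{3/4}$.
\end{proof}

\begin{proposition}\label{prop:second}
Suppose $c_0\leq\kappa^2/4$ and let $\tau'=\tau+n^{-9}$.
\begin{enumerate}
\item $g\geq\frac12I$ and $\Lambda\lesssim g\lesssim\Lambda$. If $J=0$, then
$\|g-I\|\lesssim\tau+n^{-3/5}$.
\item $\|\partial^{2,1}\chi\|_g\lesssim\tau'r^{-1/2}$.
\item $\sigma(-\partial^{2,2}\chi)\geq\mathcal G-\tO(n\tau'/r)$, where
$\mathcal G\gtrsim n^2\tau/r$.
\item $\|H\|_g/|\xi|_g\lesssim r^{-1/2}$.
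\end{enumerate}
\end{proposition}

\begin{proof}
Let $a_j=2^{j-J}$ for $j\leq J$ and $a_j=4^{j-J}$ for $j\geq J$. By
\eqref{eq:dyadic} and the identity $\Lambda=\Lambda^{-1}+A_J$,
\begin{equation}\label{eq:Aj}
A_j\leq a_jA_J\leq a_j\Lambda,\qquad\Lambda\leq I+A_J .
\end{equation}
For $j\geq J$ we have $\tau_j\leq\tau(2K)^{J-j}$ and $v_j+u_j\geq r$. For $j<J$
we have $\frac12\leq\tau_j\leq1\leq4K\tau$ and $v_j+u_j\geq v_{J-1}\geq r/4$.
Consequently,
\begin{equation}\label{eq:sums}
v_j+u_j\geq\frac r4\ \text{ for all }j,\qquad
\sum_j\tau_ja_j^t\lesssim\tau\ \text{ for }1\leq t\leq2 .
\end{equation}
The only nonzero derivatives of $u_j^0$ are $p_j=\partial^{1,0}u_j^0$, its
conjugate, and $A_j$. The Cauchy--Schwarz inequality gives
$p_j\otimes\overline{p_j}\leq u_jA_j$.

(a) By \eqref{eq:hj},
\[
\partial^{1,1}h_j(u_j^0)=\tau_j\Big(A_j-\frac{p_j\otimes\overline{p_j}}{v_j+u_j}\Big),
\qquad\text{so}\qquad
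\tau_j^2A_j\leq\partial^{1,1}h_j(u_j^0)\leq\tau_jA_j .
\]
By Proposition~\ref{prop:first} and Lemma~\ref{lem:psi}, $g$ differs from
$I+\sum_j\partial^{1,1}h_j(u_j^0)$ by a form of operator norm
$\lesssim n^{-3/5}$. Hence $g\geq\frac12I$, and $g\lesssim\Lambda$ by
\eqref{eq:Aj} and \eqref{eq:sums}. If $J=0$, then $\Lambda\lesssim I$, which
gives both $\Lambda\lesssim g$ and the bound on $\|g-I\|$. If $J\geq1$, then
\[
g\geq\tfrac12I+\tfrac14A_{J-1}\geq\tfrac1{16}(I+A_J)\geq\tfrac1{16}\Lambda .
\]

(b) Part (a) implies $\|A_j\|_g\lesssim a_j$ and $|p_j|_g^2\lesssim u_ja_j$.
Hence \eqref{eq:chain} and \eqref{eq:hj} give
\[
\|\partial^{2,1}h_j(u_j^0)\|_g\lesssim\tau_j\,a_j^{3/2}\,(v_j+u_j)^{-1/2}.
\]
Now sum over $j$ using \eqref{eq:sums}, and add the contribution of $\psi$ from
Lemma~\ref{lem:psi}.

(c) By \eqref{eq:chain4},
\[
-\partial^{2,2}h_j(u_j^0)=\frac{\tau_j}{v_j+u_j}\,A_j\circledast A_j+\text{thin terms}.
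\]
The thin terms have the form $h_j^{(3)}A_j\otimes p_j\otimes\overline{p_j}$ or
$h_j^{(4)}p_j\otimes p_j\otimes\overline{p_j}\otimes\overline{p_j}$, so their
$g$-norms are $\lesssim\sqrt n\,\tau_ja_j^2/(v_j+u_j)$. By
Lemma~\ref{lem:sigma}(b) and \eqref{eq:sums}, all of them together contribute at
least $-\tO(n\tau/r)$ to $\sigma$. By Lemma~\ref{lem:sigma}(a) and
Lemma~\ref{lem:psi}, $\psi$ contributes at least $-\tO(n^{-9}/r)$. Since
$\sigma(A_j\circledast A_j)\geq0$ for all $j$ and
$\tau_J/(v_J+u_J)\geq\tau/(4r)$, we may take
\[
\mathcal G=\frac\tau{4r}\,\sigma(A_J\circledast A_J).
\]
On the span of the coordinate directions with $s_a\geq\frac12$ we have
$A_J\geq\frac15\Lambda\gtrsim g$. By \eqref{eq:spread}, this span meets $T$ in a
subspace of dimension at least $\kappa n$. The min-max principle and
Lemma~\ref{lem:sigma}(c) now give $\sigma(A_J\circledast A_J)\gtrsim n^2$.

(d) By (a),
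\[
\|H\|_g\lesssim\max_a\frac{s_a}{\sqrt{1+4^Js_a^2}}\leq2^{-J},\qquad
|\xi|_g^2\gtrsim\sum_a\frac{|\xi_a|^2}{\sqrt{1+4^Js_a^2}}=4^{-J}r .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
There are constants $c_0>0$ and $M$ such that, for all sufficiently large $n$,
the form $\omega$ in \eqref{eq:metric} is a K\"ahler metric on $X$ whose
curvature tensor satisfies $\sigma(R)>0$ at every point, for both choices of
$\sigma$.
\end{thm}

\begin{proof}
The form $\omega$ is positive by Proposition~\ref{prop:second}(a). By
Lemma~\ref{lem:gauss} and \eqref{eq:FS},
\begin{equation}\label{eq:master}
\sigma(R)\geq\frac1d\,\sigma(I\circledast I)
+\sigma\big(-\partial^{2,2}f(u)\big)+\sigma(-\partial^{2,2}\chi)
-3n\gamma^2+\sigma(-S\otimes\overline S),
\end{equation}
where $\big|S-H/|\xi|_g\big|_g\leq\gamma$. By Propositions~\ref{prop:first}
and~\ref{prop:second}(b),
\begin{equation}\label{eq:gamma}
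\gamma\lesssim n^{-1/10}\,\hat u^{-1/2}+\tau'r^{-1/2}.
\end{equation}

\emph{Case 1: $u\geq n^{1/10}\eps$.} By \eqref{eq:dyadic} we have $J=0$,
$u\lesssim r\leq u$ and $\tau\lesssim n^{-1/10}$. Hence
\[
\|g-I\|\lesssim n^{-1/10},\qquad\gamma\lesssim n^{-1/10}u^{-1/2}.
\]
We estimate the terms in \eqref{eq:master}. Lemma~\ref{lem:sigma}(c) and
$n/d=2-o(1)$ give
\[
\frac1d\,\sigma(I\circledast I)\geq\big(2-4\sqrt{c_0}-o(1)\big)\,n .
\]
By Proposition~\ref{prop:second}(c),
\[
\sigma(-\partial^{2,2}\chi)-3n\gamma^2\geq-\tO(n^{9/10}/u).
\]
Proposition~\ref{prop:random}(b) gives $|S|_g^2\leq(1+o(1))\,n/u$. By
Proposition~\ref{prop:random}(c), the forms $S'=H'/|\xi|_g$ and $S''=S-S'$
satisfy $\|S'\|_g\leq C/\sqrt u$ and $|S''|_g\leq C\sqrt{L/u}$. Thus
Lemma~\ref{lem:sigma}(e) yields
\begin{equation}\label{eq:secondff}
\sigma(-S\otimes\overline S)\geq-\big(1+Cc_0+o(1)\big)\frac nu .
\end{equation}
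Fix $c_0$ to be a sufficiently small absolute constant. Together with
Proposition~\ref{prop:first}, these estimates give, for large $n$,
\[
\frac{\sigma(R)}n\geq1.95-\frac{1.1}u+n\lambda\,\mathcal B,\qquad
\mathcal B=\Big(M+\frac\alpha{\hat u}\Big)\Big((1-u)^2-\frac{(1+u)^2}{200}\Big)-C_1(1+u).
\]
Recall that $n\lambda=\hat u^{-\alpha}e^{M(3/4-u)}$. We choose $M$ large in terms
of $C_1$ and $\alpha$ only, and distinguish three ranges.

If $u\geq\frac45$, then
\[
n\lambda\,\mathcal B\geq-2e^{M(3/4-u)}(M+2+C_1)(1+u)^2\geq-\tfrac12
\]
for large $M$. Hence $\sigma(R)/n\geq1.95-1.375-0.5>0$.

If $u\leq\frac45$, then $(1-u)^2-(1+u)^2/200\geq\frac1{50}$. For $M\geq100C_1$
it follows that
\[
\mathcal B\geq\frac\alpha{50\hat u}\geq\frac\alpha{100u}>0 .
\]
For $\frac35\leq u\leq\frac45$ this suffices, since $1.95>1.1\cdot\frac53$. For
$u\leq\frac35$ we have $n\lambda\geq e^{3M/20}$. Thus
$n\lambda\,\mathcal B\geq2/u$ for large $M$, and again $\sigma(R)>0$.

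\emph{Case 2: $u<n^{1/10}\eps$.} If $J=0$, then $\tau=\eps/u_0\geq n^{-1/10}$.
With \eqref{eq:tau} we obtain $\tau\gtrsim n^{-1/10}$ for every $J$, so
Proposition~\ref{prop:second}(c) gives
\[
\sigma(-\partial^{2,2}\chi)\geq\mathcal G-\tO(n/r),\qquad
\mathcal G\gtrsim n^{19/10}/r .
\]
The first term in \eqref{eq:master} is nonnegative. Since $r\leq4\hat u$, the
second is at least $-\tO(n^{7/5}/r)$ by Proposition~\ref{prop:first}, and
$\gamma\lesssim r^{-1/2}$ by \eqref{eq:gamma}. Finally, apply
Lemma~\ref{lem:sigma}(e) with $S'=H/|\xi|_g$. By
Proposition~\ref{prop:second}(d) we have $\|S'\|_g\lesssim r^{-1/2}$, and
$|S''|_g\leq\gamma$. Hence $|S|_g^2\lesssim n/r$ and
$\sigma(-S\otimes\overline S)\geq-\tO(n/r)$. Altogether,
\[
\sigma(R)\geq\mathcal G-\tO(n^{7/5}/r)>0
\]
for large $n$.
\end{proof}

\begin{remark}\label{rmk:log}
The factor $\sqrt{\log n}$ in the definition of $\sigma$ is needed only in
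\eqref{eq:secondff}. It accounts for the part $H''$ of the Hessian, that is, for
a few singular values that may be as large as $\sqrt{\log n}$ at exceptional
points of $X$.
\end{remark}

We can now prove the theorems stated in the introduction. \vspace{2mm}

\noindent\textbf{Proof of Theorem~\ref{thm:A}.}
By Theorem~\ref{thm:main}, the K\"ahler curvature operator of $(X,\omega)$ is
$(n^2-\lfloor c_0n/\sqrt L\rfloor)$-positive. This gives the curvature condition
with $c=c_0/2$.

By Griffiths \cite{Griffiths}, the primitive cohomology
$H^{n-q,q}_{\mathrm{prim}}(X)$ of a smooth hypersurface of degree $d$ in
$\PP^{n+1}$ is isomorphic to the part of degree $(q+1)d-n-2$ of the Jacobian
ring
\[
\C[z_0,\ldots,z_{n+1}]/(\partial_0P,\ldots,\partial_{n+1}P).
\]
For $q=1$ this degree is $3$ or $4$, which is less than the degree $d-1$ of the
relations. Therefore
\[
\dim H^{n-1,1}_{\mathrm{prim}}(X)\geq\binom{n+4}3>n^2 .
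\]
The K\"ahler class of $\omega$ is a multiple of the hyperplane class, so these
classes are represented by primitive harmonic forms. The bundle of
$(n-1,1)$-forms has rank $n^2$, so they cannot all be parallel.
\hfill\qed\vspace{2mm}

\noindent\textbf{Proof of Theorem~\ref{thm:B}.}
The manifold in Theorem~\ref{thm:A} has $k$-nonnegative K\"ahler curvature
operator for every $k\geq n^2-cn/\sqrt L$, and it carries a harmonic
$(n-1,1)$-form that is not parallel. Hence $k_n\leq n^2-cn/\sqrt L$. On the
other hand, $k_n>(n-1)^2$ by the theorem of Li--Ricci--Wink recalled in
\eqref{eq:LRW}. \hfill\qed\vspace{2mm}

\noindent\textbf{Proof of Theorem~\ref{thm:C}.}
By Theorem~\ref{thm:main}, the Calabi curvature operator of $(X,\omega)$ is
$\big(\binom{n+1}2-\lfloor c_0n^2\rfloor\big)$-positive, and
$\lfloor c_0n^2\rfloor\geq c\binom{n+1}2$ for large $n$. As $X$ has nonzero
primitive harmonic $(n-1,1)$-forms, this gives the upper bound for $k_n'$. The
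lower bound is the case $(p,q)=(n-1,1)$ of \cite[Theorem C]{BNPSW}. It states
that for $n\geq5$ these forms vanish on a compact K\"ahler manifold with
$\frac16(n^2-n+2)$-positive Calabi curvature operator. \hfill\qed

\end{document}
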